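\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rp}{\mathbb{R}^n_+}
\newcommand{\Rpc}{\overline{\mathbb{R}^n_+}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pv}{\operatorname{p.v.}\!}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Higher regularity in the nonlocal one-phase problem]{A short proof of higher regularity in the nonlocal one-phase problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

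\begin{abstract}
Barrios, Ros-Oton and Weidner proved that $C^{2,\alpha}$ free boundaries in the nonlocal one-phase problem are $C^\infty$, for stable operators of order $2s$ with smooth kernels. We give a short proof, based on a hodograph transform and on one linear estimate that comes from the maximum principle. The proof only needs the free boundary to be $C^{1,\alpha}$. It therefore also shows that flat free boundaries of minimizers are smooth.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The regularity of a free boundary is usually proved in two stages. One first shows that it is $C^{1,\alpha}$ away from a singular set, and then that $C^{1,\alpha}$ free boundaries are smooth. For second order equations, the standard tool in the second stage is the hodograph transform of Kinderlehrer and Nirenberg \cite{KN77}. In this paper we show that this tool also works for the one-phase problem driven by an integro-differential operator.

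\subsection{The one-phase free boundary problem}

In the classical problem, $u$ is positive and harmonic in $\Omega$, with $u=0$ and $|\nabla u|=1$ on $\partial\Omega$. Flat free boundaries are $C^{1,\alpha}$ by the work of Alt and Caffarelli \cite{AC81}. Taking $u$ as a coordinate then flattens $\partial\Omega$ and produces a quasilinear equation with an oblique boundary condition, whose solutions are smooth; see \cite{KN77,Vel23}.

\subsection{Nonlocal one-phase free boundary problems}

Let $n\ge2$, $s\in(0,1)$, and
\begin{equation}\label{eq:L}
Lv(x)=2\pv\int_{\R^n}\big(v(x)-v(x+h)\big)K(h)\,dh,
\end{equation}
where
\begin{equation}\label{eq:K}
K(h)=|h|^{-n-2s}K(h/|h|),\qquad K(h)=K(-h)>0,\qquad K\in C^\infty(\mathbb S^{n-1}).
\end{equation}
The nonlocal one-phase problem is
\begin{equation}\label{eq:NOP}
\begin{cases}
Lv=0 &\text{in }\Omega\cap B_1,\\
v=0 &\text{in }B_1\setminus\Omega,\\
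v/d^s=A(\nu) &\text{on }\partial\Omega\cap B_1.
\end{cases}
\end{equation}
Here $d=\dist(\cdot,\R^n\setminus\Omega)$, $\nu$ is the inner unit normal, and
\[
A(\nu)=c_{n,s}\Big(\int_{\mathbb S^{n-1}}K(\theta)|\theta\cdot\nu|^{2s}\,d\theta\Big)^{-1/2},\qquad c_{n,s}>0.
\]
The equation is understood in the sense of distributions, and the last condition as a limit from inside $\Omega$. Solutions are then smooth in $\Omega\cap B_1$ and continuous in $B_1$.

For $L=(-\Delta)^s$ the problem goes back to Caffarelli, Roquejoffre and Sire \cite{CRS10}, and the $C^{1,\alpha}$ regularity of flat free boundaries is due to \cite{DeRo12,DSS14}. De Silva and Savin \cite{DeSa12,DeSa15} reached $C^\infty$ when $s=\frac12$. These works use the extension property of $(-\Delta)^s$. For general kernels, Ros-Oton and Weidner \cite{RoWe24b} proved that flat free boundaries are $C^{1,\alpha}$, and Barrios, Ros-Oton and Weidner \cite[Theorem 1.1]{BRW25} proved that $C^{2,\alpha}$ free boundaries are $C^\infty$. The step from $C^{1,\alpha}$ to $C^{2,\alpha}$ is announced in \cite{BRW25} for a later paper; we are not aware that it has appeared.

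\subsection{Main results}

Our main result is the theorem of \cite{BRW25}, with $C^{1,\alpha}$ in place of $C^{2,\alpha}$.

\begin{theorem}\label{thm:main}
Let $L$ be as in \eqref{eq:L}--\eqref{eq:K}, let $v\in L^\infty(\R^n)$ solve \eqref{eq:NOP}, and let $\alpha_0>0$. Then
\[
\partial\Omega\cap B_1\in C^{1,\alpha_0}\qquad\Longrightarrow\qquad\partial\Omega\cap B_1\in C^\infty .
\]
\end{theorem}

The formula for $A$ plays no role in the proof, which gives the following statement. We write $L^1_{2s}$ for the space with norm $\int_{\R^n}|v(y)|(1+|y|)^{-n-2s}dy$.

\begin{theorem}\label{thm:general}
Let $L$ be as in \eqref{eq:L}--\eqref{eq:K}, $f\in C^\infty(B_1)$, and $a\in C^\infty(B_1\times\mathbb S^{n-1})$. Let $\partial\Omega\cap B_1\in C^{1,\alpha_0}$ for some $\alpha_0>0$, and let $v\in L^\infty(B_1)\cap L^1_{2s}$ satisfy
\[
\begin{cases}
Lv=f &\text{in }\Omega\cap B_1,\\
v=0 &\text{in }B_1\setminus\Omega,\\
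(v/d^s)(z)=a(z,\nu(z))>0 &\text{for }z\in\partial\Omega\cap B_1.
\end{cases}
\]
Then $\partial\Omega\cap B_1\in C^\infty$.
\end{theorem}

This also contains the result on overdetermined problems in \cite[Theorem 1.2]{BRW25}, where $a=a(z)$ and positivity follows from the Hopf lemma. We do not treat the obstacle problem, which is considered in \cite{AbRo20,BRW25}.

Minimizers of the one-phase functional solve \eqref{eq:NOP} wherever their free boundary is $C^{1,\alpha}$; see \cite[Section 3]{RoWe24b}. Theorem~\ref{thm:general} and \cite[Theorems 1.1, 1.3 and 1.4]{RoWe24b} therefore give:

\begin{corollary}
Let $K$ be as in \eqref{eq:K}, and let $v$ minimize the nonlocal one-phase functional in the sense of \cite{RoWe24b}. Then the free boundary is $C^\infty$ near every point where it is flat in the sense of \cite[Theorem 1.1]{RoWe24b}. It is $C^\infty$ on a relatively open dense subset, and everywhere if $n=2$.
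\end{corollary}

\subsection{Ideas of the proof}

The proof in \cite{BRW25} studies the quotients $\partial_iv/\partial_nv$. It relies on the higher order boundary estimates of \cite{AbRo20}, integration by parts formulas with singular weights, a De Giorgi iteration, and incremental quotients of every order. We use none of these. Our proof has three steps.

\emph{The hodograph transform.} We define $\psi$ by $v(x+\psi(x)e_n)=x_n^s$, so that $\partial\Omega$ is the graph of $\psi(\cdot,0)$. Integrating over the level sets of $v$ gives the exact formula
\[
Lv(x+\psi(x)e_n)=-2s\pv\int_{\Rp}\Big(\int_0^{\psi(x)-\psi(y)}K(x-y+\tau e_n)\,d\tau\Big)y_n^{s-1}\,dy .
\]
The right-hand side is a \emph{smooth} function of $\psi$ in suitable H\"older spaces. One estimate proves this, because all its derivatives are operators of the same type. The free boundary condition prescribes $\partial_n\psi$ in terms of $\psi$ and its tangential gradient, so it is automatically oblique.

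\emph{A linear estimate.} The linearization at $\psi=0$ is a multiple of
\begin{equation}\label{eq:lin}
\cL\psi(x)=\pv\int_{\Rp}\big(\psi(x)-\psi(y)\big)K(x-y)\,y_n^{s-1}\,dy .
\end{equation}
We prove a $C^{1,\alpha}$ estimate for $\cL$ with an oblique boundary condition. At this level of regularity the boundary condition holds pointwise and passes to limits. The Liouville theorem behind the estimate then follows from the strong maximum principle.

\emph{Translations as parameters.} We compose $\psi$ with a localized tangential translation by a vector $t$. The result solves an equation that depends smoothly on $t$, and so it depends smoothly on $t$ itself. This gives all derivatives of the free boundary at once.

Several of these ideas have earlier sources. The change of unknown is that of \cite{KN77} applied to $v^{1/s}$. It appears as a domain variation in the flatness arguments of \cite{DeRo12,DSS14,RoWe24b}, and for the local Alt--Phillips problem in \cite{CaTo25}. The formula for $Lv$ resembles the one for the nonlocal mean curvature of a graph \cite{BFV14}, whose smooth dependence on the graph is used in \cite{CFW18}. Our freezing of coefficients is close to the estimate for $L(d^s)$ in \cite{RoSe17}. The oblique problem for $\cL$ was identified in \cite{RoWe24b} and is also the model problem of \cite{BRW25}. Estimates close to our Proposition~\ref{prop:schauder} are proved by other methods in \cite{Gru18,RoWe24a}; we do not use them. We derive the estimate by Simon's scaling method \cite{Sim97}, and the Liouville theorem by the translation argument familiar from the Choquet--Deny theorem. The last step is Angenent's parameter trick \cite{Ang90}, localized as in \cite{EPS03}. It was combined with a hodograph transform for the thin obstacle problem in \cite{KRS19}. Our contribution is to carry out this scheme directly for the nonlocal operator.

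\subsection{Outline}

Section~\ref{sec:prelim} states the three linear results that we quote and introduces the function spaces. Sections~\ref{sec:hodo}, \ref{sec:linear} and \ref{sec:proof} carry out the three steps.

\section{Preliminaries}\label{sec:prelim}

We write $x=(x',x_n)$, $\Rp=\{x_n>0\}$ and $B_r^+=B_r\cap\Rp$. A vector $h$ is \emph{tangential} if $h_n=0$.

\subsection{Previous results on linear equations}

The following lemmas are the only regularity results used in the proofs of Theorems~\ref{thm:main} and \ref{thm:general}. In all of them, $L$ is as in \eqref{eq:L}--\eqref{eq:K}.

\begin{lemma}[{\cite[Theorem 1.1 and Section 3]{RoSe16}, \cite[Section 2.4]{FeRo24}}]\label{lem:interior}
Let $\beta>0$ with $\beta,\beta+2s\notin\N$. If $Lw=g$ in $B_1$, then
\[
\|w\|_{C^{\beta+2s}(B_{1/2})}\le C\big(\|g\|_{C^\beta(B_1)}+\|w\|_{L^\infty(B_1)}+\|w\|_{L^1_{2s}}\big).
\]
\end{lemma}

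This form follows from the one for bounded $w$ by truncation, since $L(w\1_{\R^n\setminus B_1})$ is smooth in $B_1$.

\begin{lemma}[{\cite[Theorem 1.2]{RoSe17}}]\label{lem:boundary}
Let $\alpha_0\in(0,s)$ and let $\Omega$ be a $C^{1,\alpha_0}$ domain. If $v\in L^\infty(\R^n)$, $Lv\in L^\infty(\Omega\cap B_1)$, and $v=0$ in $B_1\setminus\Omega$, then $v/d^s\in C^{\alpha_0}(\overline\Omega\cap B_{1/2})$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 4.1]{RoSe16}}]\label{lem:halfspace}
For every $e\ne0$ we have $L(x\cdot e)_+^s=0$ in $\{x\cdot e>0\}$. Conversely, if $Lw=0$ in $\Rp$, $w=0$ in $\R^n\setminus\Rp$, and $|w(x)|\le C(1+|x|)^\beta$ with $\beta<2s$, then $w=c(x_n)_+^s$.
\end{lemma}

We only apply the converse to functions of $x_n$ alone.

\subsection{Function spaces}

Fix $\alpha\in(0,s)$. For $x\in\Rpc$ and $r>0$, let
\[
\omega(x,r)=r^s(x_n+r)^{\alpha-s}\le r^\alpha .
\]
This function increases with $r$. It changes by a bounded factor if $r$ is doubled, or if $x$ is moved by at most $r$. For functions on $\Rpc$ we set
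\[
[J]_\omega=\sup_{x\ne y}\frac{|J(x)-J(y)|}{\omega(x,|x-y|)},\qquad
\|J\|_\omega=\|J\|_{L^\infty}+[J]_\omega,\qquad
[\psi]_X=[\nabla\psi]_\omega .
\]
Thus $[\psi]_X<\infty$ says that $\psi$ is $C^{1,\alpha}$ up to the boundary and $C^{1+s}$ inside, with the natural scaling. Since $1+s>2s$, operators of order $2s$ can be evaluated pointwise on such functions. We let $Y$ be the Banach space of functions on $\Rp$ with norm
\[
\|g\|_Y=\sup_x\,x_n^{s-\alpha}|g(x)|+\sup_{0<|x-y|\le x_n/4}x_n^{1-\alpha}\,\frac{|g(x)-g(y)|}{|x-y|^{1-s}} .
\]
We will use that, for $J$ continuous in $\Rpc$,
\begin{equation}\label{eq:criterion}
|\nabla J|\le x_n^{\alpha-1}\ \text{ in }\Rp\qquad\Longrightarrow\qquad[J]_\omega\le C .
\end{equation}
Indeed, with $r=|x-y|$, integration along the polygon $x$, $x+re_n$, $y+re_n$, $y$ gives $|J(x)-J(y)|\le Cr(x_n+r)^{\alpha-1}\le C\omega(x,r)$.

Let $d\mu(y)=y_n^{s-1}dy$ on $\Rp$; all integrals against $\mu$ are over subsets of $\Rp$. We have
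\begin{equation}\label{eq:mu}
\mu(B_r(x))\le Cr^n(x_n+r)^{s-1}\le Cr^{n+s-1}.
\end{equation}
Hence the shell $r\le|x-y|<2r$ contributes at most $Cr^{1-s}(x_n+r)^{\alpha-1}$ to the $\mu$-integral of
\[
k(x,y):=|x-y|^{1-n-2s}\,\omega(x,|x-y|).
\]
Summing over dyadic shells and using $\alpha<s<1$, we get, for $0<\rho\le x_n$,
\begin{gather}
\int k(x,y)\,d\mu(y)\le Cx_n^{\alpha-s},\label{eq:k1}\\
\int\min\Big\{1,\frac{\rho}{|x-y|}\Big\}\,k(x,y)\,d\mu(y)\le C\rho^{1-s}x_n^{\alpha-1}.\label{eq:k2}
\end{gather}

\subsection{Principal values}

In each singular integral below, the integrand is the sum of an integrable function and a compactly supported odd function of $y-x$ of size $O(|y-x|^{1-n-2s})$. The principal value is the integral of the first summand. It can therefore be computed by deleting balls $\{|y-x|<\eps\}$, slabs $\{|y_n-x_n|<\eps\}$, or cylinders $\{|y'-x'|<\eps\}$, and letting $\eps\to0$.

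\begin{lemma}\label{lem:cancel}
Let $e\in C(\R^n\setminus\{0\})$ be odd and homogeneous of degree $1-n-2s$. Then $\pv\int e(x-y)\,d\mu(y)=0$ for every $x\in\Rp$.
\end{lemma}

\begin{proof}
By scaling we may take $x_n=1$. We delete slabs and use that $\int_{\R^{n-1}}e(h',h_n)\,dh'=c\sgn(h_n)|h_n|^{-2s}$. The truncated integral is then $c$ times
\[
\int_0^{1-\eps}\frac{t^{s-1}\,dt}{(1-t)^{2s}}-\int_{1+\eps}^\infty\frac{t^{s-1}\,dt}{(t-1)^{2s}}
=-\int_{1-\eps}^{1/(1+\eps)}\frac{t^{s-1}\,dt}{(1-t)^{2s}}=O(\eps^{2-2s}),
\]
where we substituted $t\mapsto1/t$ in the second integral.
\end{proof}

\section{The hodograph transform of a nonlocal operator}\label{sec:hodo}

The goal of this section is to compute $L$ in hodograph variables and to show that the resulting nonlinear operator is smooth.

\subsection{An exact formula}

For $h\in\R^n\setminus\{0\}$ and $|p|\le|h|/2$, let
\[
E_K(h,p)=\int_0^pK(h+\tau e_n)\,d\tau .
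\]
Multiplying this integral by an even cut-off function of $p/|h|$, we extend $E_K$ smoothly to $(\R^n\setminus\{0\})\times\R$. As a function of $(h,p)$, it is odd and homogeneous of degree $1-n-2s$. Moreover, $\partial_pE_K(h,0)=K(h)$.

Given $\psi\in C^1(\Rpc)$ with $|\nabla\psi|\le\frac12$, we define $v_\psi:\R^n\to[0,\infty)$ by
\[
v_\psi(x+\psi(x)e_n)=x_n^s\quad\text{for }x\in\Rpc,\qquad v_\psi=0\quad\text{below the graph of }\psi(\cdot,0).
\]

\begin{lemma}\label{lem:formula}
If $|\nabla\psi|\le\frac12$ and $[\psi]_X<\infty$, then for every $x\in\Rp$,
\[
Lv_\psi(x+\psi(x)e_n)=-2s\pv\int E_K\big(x-y,\psi(x)-\psi(y)\big)\,d\mu(y).
\]
\end{lemma}

\begin{proof}
Let $z=x+\psi(x)e_n$ and $U(y)=(y_n)_+^s$. The function $v_\psi$ is $C^{1+s}$ near $z$, and we have $v_\psi(z)=U(x)$ and $LU(x)=0$. Hence
\[
Lv_\psi(z)=2\lim_{\eps\to0}\int_{\{|h'|>\eps\}}\big(U(x+h)-v_\psi(z+h)\big)K(h)\,dh .
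\]
Write $y=(x'+h',y_n)$. Since $y_n\mapsto y_n+\psi(y)$ is increasing, the layer cake formula gives
\[
U(x+h)-v_\psi(z+h)=s\int_0^\infty\Big(\1_{\{h_n>y_n-x_n\}}-\1_{\{h_n>y_n-x_n+\psi(y)-\psi(x)\}}\Big)y_n^{s-1}\,dy_n .
\]
We multiply by $K(h)$ and integrate in $h_n$ first. The bracket becomes $E_K(y-x,\psi(y)-\psi(x))$. Fubini's theorem applies, because the same computation with absolute values gives $|E_K|\le C|x-y|^{1-n-2s}$, which is $\mu$-integrable in $\{|y'-x'|>\eps\}$. Since $E_K$ is odd, the formula follows.
\end{proof}

\subsection{Smoothness of the transformed operator}

We work with a class of operators that is closed under differentiation. Let $E\in C^\infty((\R^n\setminus\{0\})\times\R^m)$ be odd and homogeneous of degree $1-n-2s$. We call $Z=(T,\varphi)\in C^1(\Rpc;\R^n\times\R^m)$ \emph{admissible} if $\|DT-I\|_{L^\infty}<\frac12$ and $\|DZ\|_\omega<\infty$. For such $Z$, and for $J:\Rpc\to\R$, let
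\[
N_{E,J}(Z)(x)=\pv\int E\big(Z(x)-Z(y)\big)J(y)\,d\mu(y).
\]

\begin{lemma}\label{lem:bounded}
If $Z$ is admissible and $\|DZ\|_\omega+\|J\|_\omega\le M$, then $\|N_{E,J}(Z)\|_Y\le C$, where $C$ depends only on $n,s,\alpha,E,M$.
\end{lemma}

\begin{proof}
Write $N=N_{E,J}(Z)$. We freeze the coefficients at a point $\xi\in\Rp$ by setting
\[
e_\xi(h)=J(\xi)E\big(DZ(\xi)h\big),\qquad S_\xi(x,y)=J(y)E\big(Z(x)-Z(y)\big)-e_\xi(x-y).
\]
Let $h=x-y$ and $r=|h|$. Both $Z(x)-Z(y)$ and $DZ(\xi)h$ lie in the convex set $\{(\tilde h,p):|\tilde h-h|\le r/2,\ |p|\le Mr\}$, on which $|D^jE|\le Cr^{1-n-2s-j}$. If $|\xi-x|\le r$, then
\[
|J(y)-J(\xi)|+|DZ(x)-DZ(\xi)|+r^{-1}|Z(x)-Z(y)-DZ(\xi)h|\le C\omega(x,r).
\]
Therefore
\begin{equation}\label{eq:S}
|S_\xi(x,y)|+|x-y|\,|\nabla_xS_\xi(x,y)|\le Ck(x,y)\qquad\text{if }|\xi-x|\le|x-y| .
\end{equation}
By Lemma~\ref{lem:cancel}, for every $\xi$,
\begin{equation}\label{eq:frozen}
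N(x)=\pv\int S_\xi(x,y)\,d\mu(y).
\end{equation}
For $\xi=x$ the integral converges absolutely, and \eqref{eq:k1} gives $|N(x)|\le Cx_n^{\alpha-s}$.

Now let $\rho=|x-\xi|\le\xi_n/4$ and $B=B_{2\rho}(\xi)$. We must bound $|N(x)-N(\xi)|$ by $C\rho^{1-s}\xi_n^{\alpha-1}$. By \eqref{eq:frozen},
\begin{align*}
N(x)-N(\xi)&=\int_{\Rp\setminus B}\big(S_\xi(x,y)-S_\xi(\xi,y)\big)\,d\mu(y)+\int_B\big(S_x(x,y)-S_\xi(\xi,y)\big)\,d\mu(y)\\
&\quad+\pv\int_B(e_x-e_\xi)(x-y)\,d\mu(y).
\end{align*}
Applying \eqref{eq:S} along the segment from $\xi$ to $x$, we bound the first integrand by $C\rho\,k(\xi,y)/|\xi-y|$. The second is at most $C(k(x,y)+k(\xi,y))$, and $B\subset B_{3\rho}(x)$. By \eqref{eq:k2}, both integrals satisfy the required bound.

In the third integral, $e_x-e_\xi$ is odd and
\[
|(e_x-e_\xi)(h)|\le C\omega(\xi,\rho)|h|^{1-n-2s}\le C\rho^s\xi_n^{\alpha-s}|h|^{1-n-2s}.
\]
So $B\setminus B_\rho(x)$ contributes at most $C\rho^s\xi_n^{\alpha-s}\rho^{1-2s}\xi_n^{s-1}=C\rho^{1-s}\xi_n^{\alpha-1}$. In $B_\rho(x)$, oddness lets us replace the weight $y_n^{s-1}$ by $y_n^{s-1}-x_n^{s-1}=O(\xi_n^{s-2}|x-y|)$. This ball thus contributes at most $C\rho^{2-s}\xi_n^{\alpha-2}\le C\rho^{1-s}\xi_n^{\alpha-1}$.
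\end{proof}

\begin{corollary}\label{cor:smooth}
If $\|J\|_\omega<\infty$, then $Z\mapsto N_{E,J}(Z)\in Y$ is $C^\infty$ on the set of admissible maps (modulo constants, with norm $\|DZ\|_\omega$). Its derivatives are obtained by differentiating under the integral sign.
\end{corollary}

\begin{proof}
The function $E_j(\zeta,w_1,\dots,w_j)=D^jE(\zeta)[w_1,\dots,w_j]$ is again odd and homogeneous of degree $1-n-2s$, and it is smooth wherever the first $n$ components of $\zeta$ are not all zero. By Lemma~\ref{lem:bounded},
\[
N_j(Z)[W_1,\dots,W_j]:=N_{E_j,J}(Z,W_1,\dots,W_j)
\]
defines a bounded $j$-linear map into $Y$, locally uniformly in $Z$. Fix $x$ and use \eqref{eq:frozen} with $\xi=x$. Dominated convergence and \eqref{eq:S} show that the derivative of $N_j(Z)[\,\cdot\,](x)$ in the direction $W$ is $N_{j+1}(Z)[\,\cdot\,,W](x)$. Taylor's formula, applied at each $x$, gives
\[
N_j(Z+W)[\,\cdot\,]-N_j(Z)[\,\cdot\,]-N_{j+1}(Z)[\,\cdot\,,W]=\int_0^1(1-\tau)N_{j+2}(Z+\tau W)[\,\cdot\,,W,W]\,d\tau .
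\]
The right-hand side has norm $O(\|DW\|_\omega^2)$. Hence $N_j$ is Fr\'echet differentiable with derivative $N_{j+1}$, for every $j\ge0$.
\end{proof}

\section{A Liouville theorem and an a priori estimate}\label{sec:linear}

Fix $b\in\R^n$ with $b_n=1$, and let $\cL$ be as in \eqref{eq:lin}. The main result of this section is the following.

\begin{proposition}\label{prop:schauder}
There is $C_0$, depending only on $n,s,\alpha,K,b$, such that every $\psi\in C^1(\Rpc)$ with $[\psi]_X<\infty$ satisfies
\[
[\psi]_X\le C_0\big(\|\cL\psi\|_Y+[b\cdot\nabla\psi]_{C^\alpha(\partial\Rp)}\big).
\]
\end{proposition}

Let $[\psi]_X<\infty$. By Lemma~\ref{lem:cancel},
\begin{equation}\label{eq:Labs}
\cL\psi(x)=\int\big(\psi(x)+\nabla\psi(x)\cdot(y-x)-\psi(y)\big)K(x-y)\,d\mu(y),
\end{equation}
and the integrand is at most $C[\psi]_X\,k(x,y)$. We record three facts.
\begin{itemize}
\item[(a)] $\cL$ annihilates affine functions and commutes with tangential translations.
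\item[(b)] Call $\psi$ \emph{normalized} if $\psi(0)=0$ and $\nabla\psi(0)=0$; then $|\psi(x)|\le[\psi]_X|x|^{1+\alpha}$. Any normalized sequence with $[\psi_j]_X$ bounded has a subsequence that converges in $C^1_{\rm loc}(\Rpc)$ to some $\psi$ with $[\psi]_X<\infty$. Along it, $\cL\psi_j\to\cL\psi$ pointwise. This follows from the Arzel\`a--Ascoli theorem and dominated convergence in \eqref{eq:Labs}.
\item[(c)] $L\big((x_n)_+^{s-1}\psi\big)=2\cL\psi$ in $\Rp$. Indeed, the two sides differ by $\psi\,L(x_n)_+^{s-1}$, which vanishes in $\Rp$ because $L(x_n)_+^s$ does.
\end{itemize}

\subsection{The Liouville theorem}

We consider the homogeneous problem
\begin{equation}\label{eq:hom}
[\psi]_X<\infty,\qquad\cL\psi=0\ \text{ in }\Rp,\qquad b\cdot\nabla\psi=0\ \text{ on }\partial\Rp .
\end{equation}

\begin{lemma}\label{lem:max}
A solution of \eqref{eq:hom} that attains its minimum over $\Rpc$ is constant.
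\end{lemma}

\begin{proof}
We may assume $\psi\ge0=\psi(x_0)$. If $x_0\in\Rp$, then $0=\cL\psi(x_0)=-\int\psi(y)K(x_0-y)\,d\mu(y)$, and so $\psi\equiv0$.

Otherwise we may take $x_0=0$. The tangential derivatives of $\psi$ vanish at $0$, and the boundary condition gives $\partial_n\psi(0)=0$. Let $\phi=x_n\eta$, where $\eta\in C_c^\infty(B_1)$ and $\eta(0)=1$. By \eqref{eq:Labs} and \eqref{eq:mu},
\[
|\cL\phi(x)|\le C\int\min\{|x-y|^2,|x-y|\}\,|x-y|^{-n-2s}\,d\mu(y)\le C .
\]
For $\eps>0$, the function $\psi_\eps=\psi-\eps\phi$ is nonnegative in $\Rpc\setminus B_1^+$ and negative at $te_n$ for small $t>0$. It thus attains a negative minimum at some $x_\eps\in B_1^+$, where
\[
C\eps\ge-\cL\psi_\eps(x_\eps)=\int\big(\psi_\eps(y)-\psi_\eps(x_\eps)\big)K(x_\eps-y)\,d\mu(y)\ge c\int\frac{(\psi_\eps)_+(y)}{(1+|y|)^{n+2s}}\,d\mu(y).
\]
Letting $\eps\to0$, Fatou's lemma gives $\psi\equiv0$.
\end{proof}

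\begin{lemma}\label{lem:liouville}
The only normalized solution of \eqref{eq:hom} is $\psi\equiv0$.
\end{lemma}

\begin{proof}
Fix a tangential vector $h$, and let $\delta_h\psi(x)=\psi(x+h)+\psi(x-h)-2\psi(x)$. Since $|\delta_h\psi(x)|\le C|h|\,\omega(x,|h|)$, the function $\delta_h\psi$ is bounded and tends to $0$ uniformly as $x_n\to\infty$.

Suppose that $m:=\inf\delta_h\psi<0$. Take a minimizing sequence $z_j+t_je_n$ with $z_j\in\partial\Rp$. The heights $t_j$ are bounded, so we may assume $t_j\to t$. The functions
\[
\psi_j(x)=\psi(z_j+x)-\psi(z_j)-\nabla\psi(z_j)\cdot x
\]
are normalized and solve \eqref{eq:hom}, because $b\cdot\nabla\psi(z_j)=0$. By (b), a subsequence converges to a normalized solution $\psi_\infty$. Then $\delta_h\psi_\infty$ solves \eqref{eq:hom} and attains its minimum $m$ at $te_n$. Lemma~\ref{lem:max} gives $\delta_h\psi_\infty\equiv m$. Hence $\psi_\infty(lh)+\psi_\infty(-lh)=ml^2$ for all $l\in\N$, which contradicts $|\psi_\infty(x)|\le C|x|^{1+\alpha}$.

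The same argument applies to $-\psi$, so $\delta_h\psi\equiv0$ for all tangential $h$. That is, $\psi(x)=g(x_n)+p(x_n)\cdot x'$. The bound $|\partial_n\psi(x)|\le C|x|^\alpha$ forces $p$ to be constant, so $p\equiv p(0)=0$. Now $w=(x_n)_+^{s-1}g(x_n)$ satisfies $|w|\le C(x_n)_+^{s+\alpha}$, and $Lw=0$ in $\Rp$ by (c). Since $s+\alpha<2s$, Lemma~\ref{lem:halfspace} gives $w=c(x_n)_+^s$. The bound on $w$ near $x_n=0$ shows that $c=0$.
\end{proof}

\subsection{Proof of the estimate}

\begin{proof}[Proof of Proposition~\ref{prop:schauder}]
Let
\[
\Theta(\psi)=\sup_{z\in\partial\Rp,\ x\in\Rpc\setminus\{z\}}\frac{|\nabla\psi(x)-\nabla\psi(z)|}{|x-z|^\alpha}.
\]
This quantity and the three terms in the proposition are invariant under tangential translations, addition of affine functions, and the scaling $\psi\mapsto r^{-1-\alpha}\psi(r\,\cdot)$.

\textbf{Step 1:} We show that
\begin{equation}\label{eq:step1}
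[\psi]_X\le C\big(\Theta(\psi)+\|\cL\psi\|_Y\big).
\end{equation}
We have to estimate $|\nabla\psi(x)-\nabla\psi(y)|$. If $|x-y|\ge x_n/4$, we compare both gradients with $\nabla\psi(x',0)$. This gives the bound $C\Theta(\psi)|x-y|^\alpha\le C\Theta(\psi)\,\omega(x,|x-y|)$.

If $|x-y|<x_n/4$, we may assume by invariance that $x=e_n$ and that $\psi$ is normalized, so that $|\psi|\le\Theta(\psi)|\cdot|^{1+\alpha}$. Since $\alpha<s$, the norms of $w=(x_n)_+^{s-1}\psi$ in $L^\infty(B_{1/2}(e_n))$ and in $L^1_{2s}$ are at most $C\Theta(\psi)$. By (c), the norm of $Lw$ in $C^{1-s}(B_{1/2}(e_n))$ is at most $C\|\cL\psi\|_Y$. Lemma~\ref{lem:interior} with $\beta=1-s$ bounds $w$, and hence $\psi$, in $C^{1+s}(B_{1/4}(e_n))$. This proves \eqref{eq:step1}.

\textbf{Step 2:} If the proposition fails, there are $\psi_j$ with
\[
[\psi_j]_X=1,\qquad\|\cL\psi_j\|_Y+[b\cdot\nabla\psi_j]_{C^\alpha(\partial\Rp)}\to0 .
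\]
By \eqref{eq:step1}, $\Theta(\psi_j)\ge2c>0$ for large $j$. By invariance, we may assume that $\psi_j$ is normalized and that $|\nabla\psi_j(x_j)|\ge c$ at a point with $|x_j|=1$. By (b), a subsequence converges to a normalized function $\psi\not\equiv0$. Since $b\cdot\nabla\psi_j(0)=0$, this limit solves \eqref{eq:hom}, contradicting Lemma~\ref{lem:liouville}.
\end{proof}

\section{Higher regularity of free boundaries}\label{sec:proof}

Let $v$ be as in Theorem~\ref{thm:general}. It suffices to prove that $\partial\Omega$ is smooth near a given point of $\partial\Omega\cap B_1$. Replacing $v$ by $v\1_{B_1}$ changes $f$ by a function that is smooth in $B_1$. After a translation, a rotation, a dilation and multiplication of $v$ by a constant, we may therefore assume
\[
v\in L^\infty(\R^n),\qquad f\in C^\infty(\overline{B_1}),\qquad0\in\partial\Omega,\qquad\nu(0)=e_n,\qquad a(0,e_n)=1,
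\]
and work near the origin. We may also assume $\alpha_0<s$, and we fix $\alpha=s\alpha_0$.

\subsection{The hodograph transform of the solution}

For $(z,p)$ near $(0,0)\in\R^n\times\R^n$, define the smooth function
\[
Q(z,p)=1+p_n-\sqrt{1+|p'|^2}\;a\bigg(z,\frac{(-p',1)}{\sqrt{1+|p'|^2}}\bigg)^{-1/s}.
\]
The vector $b:=\nabla_pQ(0,0)$ satisfies $b_n=1$.

\begin{lemma}\label{lem:initial}
We have $|v(y)-(y_n)_+^s|\le C|y|^{s+\alpha}$ in $\R^n$. Moreover, there is a function $\psi$, of class $C^1$ in a neighborhood of $0$ in $\Rpc$ and smooth for $x_n>0$, such that $\Psi(x)=x+\psi(x)e_n$ maps this neighborhood onto a neighborhood of $0$ in $\overline\Omega$, and
\begin{gather*}
v(\Psi(x))=x_n^s,\qquad\psi(0)=0,\qquad\nabla\psi(0)=0,\qquad|D^2\psi(x)|\le Cx_n^{\alpha-1},\\
Q(\Psi(x),\nabla\psi(x))=0\quad\text{if }x_n=0 .
\end{gather*}
\end{lemma}

\begin{proof}
For $z\in\partial\Omega$ near $0$, let $q_z=a(z,\nu(z))^{1/s}\nu(z)$ and $\ell_z(y)=(q_z\cdot(y-z))_+$. For $y$ near $0$, Lemma~\ref{lem:boundary} and the regularity of $\partial\Omega$ give
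\[
\big|v(y)-|q_z|^sd^s(y)\big|\le C|y-z|^{s+\alpha_0},\qquad\big||q_z|\,d(y)-\ell_z(y)\big|\le C|y-z|^{1+\alpha_0}.
\]
Since $t\mapsto t^s$ is $s$-H\"older continuous and $v$ is bounded, it follows that
\[
|v(y)-\ell_z^s(y)|\le C|y-z|^{s+\alpha}\qquad\text{for all }y\in\R^n .
\]
The case $z=0$ is the first claim.

Let $x\in\Omega$ be near $0$, and write $x=z+r\nu(z)$ with $z\in\partial\Omega$ and $r=d(x)$. The function $w(y)=r^{-s}(v-\ell_z^s)(x+ry)$ satisfies
\[
Lw=r^sf(x+r\,\cdot)\ \text{ in }B_1,\qquad|w(y)|\le Cr^\alpha(1+|y|)^{s+\alpha}\ \text{ in }\R^n .
\]
By Lemma~\ref{lem:interior}, $\|w\|_{C^2(B_{1/2})}\le Cr^\alpha$. In $B_{1/2}$, the function $r^{-1}\ell_z(x+ry)=|q_z|+q_z\cdot y$ is affine and bounded away from zero. Hence $v(x)>0$, and $u=v^{1/s}$ satisfies $\|r^{-1}(u-\ell_z)(x+r\,\cdot)\|_{C^2(B_{1/2})}\le Cr^\alpha$. In particular,
\[
|\nabla u(x)-q_z|\le Cd^\alpha(x),\qquad|D^2u(x)|\le Cd^{\alpha-1}(x).
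\]
Thus $u$ is $C^1$ up to $\partial\Omega$ near $0$, with $u(z)=0$ and $\nabla u(z)=q_z$.

Since $\nabla u(0)=e_n$, the map $y\mapsto(y',u(y))$ is a $C^1$ diffeomorphism between neighborhoods of $0$ in $\overline\Omega$ and in $\Rpc$. Let $\Psi(x)=x+\psi(x)e_n$ be its inverse. Differentiating $u(\Psi(x))=x_n$ gives
\[
\nabla u(\Psi(x))=\frac{(-\nabla_{x'}\psi(x),1)}{1+\partial_n\psi(x)} .
\]
So $\nabla\psi(0)=0$. The bound on $D^2\psi$ follows from the one on $D^2u$, because $d(\Psi(x))$ is comparable to $x_n$. On $\{x_n=0\}$, comparing the direction and the length of this vector with those of $q_z$, $z=\Psi(x)$, gives $Q(\Psi,\nabla\psi)=0$.
\end{proof}

\subsection{Smooth dependence on parameters}

The next lemma is the regularity part of the implicit function theorem. It does not require surjectivity.

\begin{lemma}\label{lem:parameter}
Let $\cX,\cY$ be Banach spaces, and let $\cM:\cX\to\cY$ be bounded and linear, with $\|\varphi\|\le C_0\|\cM\varphi\|$. Let $F(t,\varphi)\in\cY$ be $C^\infty$ in $\{t\in\R^{n-1}:|t|<\delta\}\times\{\|\varphi\|<\delta\}$, with $\|D_\varphi F-\cM\|\le\frac1{2C_0}$ there. If $\|\varphi_t\|<\delta$ for $|t|<\delta$, and $F(t,\varphi_t)$ does not depend on $t$, then $t\mapsto\varphi_t$ is $C^\infty$.
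\end{lemma}

\begin{proof}
By the mean value inequality,
\[
\|\varphi_t-\varphi_\tau\|\le2C_0\|F(t,\varphi_t)-F(t,\varphi_\tau)\|=2C_0\|F(\tau,\varphi_\tau)-F(t,\varphi_\tau)\|=O(|t-\tau|)
\]
as $t\to\tau$. The operators $P(t)=D_\varphi F(t,\varphi_t)$ satisfy $\|\varphi\|\le2C_0\|P(t)\varphi\|$, and Taylor's formula gives
\[
P(\tau)(\varphi_t-\varphi_\tau)=-D_tF(\tau,\varphi_\tau)(t-\tau)+o(|t-\tau|).
\]
So the difference quotients of $\varphi_t$ in each coordinate direction are Cauchy. The partial derivatives therefore exist, and
\begin{equation}\label{eq:derivative}
P(t)\,\partial_i\varphi_t=-(\partial_{t_i}F)(t,\varphi_t).
\end{equation}

We claim that if $P(t)w(t)=g(t)$ with $P,g\in C^l$, then $w\in C^l$. Indeed, $w$ is locally bounded and
\[
P(\tau)\big(w(t)-w(\tau)\big)=g(t)-g(\tau)-\big(P(t)-P(\tau)\big)w(t).
\]
This shows that $w$ is continuous. If $l\ge1$, it also shows that $\partial_iw$ exists and that $P\,\partial_iw=\partial_ig-(\partial_iP)w$. The claim follows by induction on $l$. Applied to \eqref{eq:derivative}, it shows that $\varphi\in C^l$ implies $\varphi\in C^{l+1}$, for every $l\ge0$.
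\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\psi$ be given by Lemma~\ref{lem:initial}. Near $0$, the free boundary is the graph of $\psi(\cdot,0)$, so we must show that this function is smooth. Let $\cX$ be the Banach space of all $\varphi\in C^1(\Rpc)$ that vanish outside $B_5$ and have finite norm $[\varphi]_X$. This norm controls $\|\varphi\|_{C^{1,\alpha}}$ and $\|\nabla\varphi\|_\omega$.

\textbf{Step 1: Rescaling.} Fix $\eta\in C_c^\infty(B_5)$ with $\eta=1$ in $B_4$. For small $r>0$, let $\psi_r(x)=\eta(x)\psi(rx)/r$. Lemma~\ref{lem:initial} gives $|\nabla\psi(x)|\le C|x|^\alpha$, as in \eqref{eq:criterion}, and hence
\begin{equation}\label{eq:small}
|\nabla\psi_r|\le Cr^\alpha,\qquad|D^2\psi_r|\le Cr^\alpha x_n^{\alpha-1},\qquad[\psi_r]_X\le Cr^\alpha .
\end{equation}
The functions $v_{\psi_r}$ and $v_r=r^{-s}v(r\,\cdot)$ agree in $B_3$. Thus $Lv_{\psi_r}=g_r$ in $B_2\cap\{v_{\psi_r}>0\}$, where
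\[
g_r(z)=r^sf(rz)-2\int_{\R^n\setminus B_3}(v_{\psi_r}-v_r)(y)\,K(z-y)\,dy .
\]
Both $v_{\psi_r}$ and $v_r$ tend to $(y_n)_+^s$ in $L^1_{2s}$ as $r\to0$, because
\[
|v_{\psi_r}(y)-(y_n)_+^s|\le\|\psi_r\|_{L^\infty}^s,\qquad|v_r(y)-(y_n)_+^s|\le Cr^\alpha|y|^{s+\alpha}.
\]
So $g_r$ is smooth in $\overline{B_2}$ and tends to $0$ there with all its derivatives. Let $G_r=\kappa g_r/(2s)$, with a fixed $\kappa\in C_c^\infty(B_2)$ equal to $1$ in $B_{3/2}$. By Lemmas~\ref{lem:formula} and \ref{lem:initial},
\begin{equation}\label{eq:system}
\begin{cases}
\displaystyle\pv\int E_K\big(x-y,\psi_r(x)-\psi_r(y)\big)\,d\mu(y)+G_r(x+\psi_r(x)e_n)=0&\text{in }B_1^+,\\[2mm]
Q\big(r(x+\psi_r(x)e_n),\nabla\psi_r(x)\big)=0&\text{on }B_1\cap\partial\Rp .
\end{cases}
\end{equation}

\textbf{Step 2: Introducing the parameter.} Fix $\chi\in C_c^\infty(B_1)$ with $\chi(0)=1$. For small tangential $t$, let $T_t(x)=x+\chi(x)t$. This diffeomorphism preserves $x_n$, maps $B_1$ onto itself, and is the identity outside $B_1$. Let $\Gamma=\overline{B_5}\cap\partial\Rp$. For small $t$ and small $\varphi\in\cX$, define $F=(F_1,F_2)$ by
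\begin{align*}
F_1(t,\varphi)(x)&=\pv\int E_K\big(T_t(x)-T_t(y),\varphi(x)-\varphi(y)\big)\det DT_t(y)\,d\mu(y)\\
&\qquad+G_r\big(T_t(x)+\varphi(x)e_n\big),&&x\in\Rp,\\
F_2(t,\varphi)(x)&=Q\Big(r\big(T_t(x)+\varphi(x)e_n\big),\ DT_t(x)^{-\top}\nabla\varphi(x)\Big),&&x\in\Gamma .
\end{align*}
The map $F$ is $C^\infty$ with values in $\cY=Y\times C^\alpha(\Gamma)$. For the integral this is Corollary~\ref{cor:smooth}, since $Z=(T_t,\varphi)$ and $\det DT_t=1+t\cdot\nabla\chi$ are affine in $(t,\varphi)$, and $\|\nabla\chi\|_\omega<\infty$ by \eqref{eq:criterion}. The other two terms are compositions with smooth functions. The term with $G_r$ is smooth into the space of $C^1$ functions vanishing outside $B_3$, which embeds in $Y$, and $F_2$ is smooth into $C^\alpha(\Gamma)$.

Recall that $\partial_pE_K(h,0)=K(h)$, that $\|G_r\|_{C^2}\to0$, and that $b=\nabla_pQ(0,0)$. Therefore, in operator norm,
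\[
D_\varphi F(t,\varphi)\to\cM\quad\text{as }(t,\varphi,r)\to0,\qquad\text{where }\ \cM\varphi=\big(\cL\varphi,\ b\cdot\nabla\varphi|_\Gamma\big).
\]
Functions in $\cX$ vanish outside $B_5$, so Proposition~\ref{prop:schauder} gives $[\varphi]_X\le C_0\|\cM\varphi\|_{\cY}$. Hence there is $\delta>0$, independent of $r$, such that $F$ satisfies the assumptions of Lemma~\ref{lem:parameter} for all small $r$.

\textbf{Step 3: Conclusion.} Let $\varphi_t=\psi_r\circ T_t$ for $|t|<\delta$. By \eqref{eq:small}, $|D^2\varphi_t|\le Cr^\alpha x_n^{\alpha-1}$. Thus $\varphi_t\in\cX$ and $[\varphi_t]_X\le Cr^\alpha$, by \eqref{eq:criterion}. We now fix $r$ so small that $Cr^\alpha<\delta$.

In $F_1(t,\varphi_t)$ we change variables $y\mapsto T_t(y)$. This leaves the weight $y_n^{s-1}$ and the slabs $\{|y_n-x_n|<\eps\}$ unchanged. In $F_2(t,\varphi_t)$ we use the chain rule. The result is
\[
F(t,\varphi_t)=F(0,\psi_r)\circ T_t .
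\]
By \eqref{eq:system}, $F(0,\psi_r)$ vanishes in $B_1$, while $T_t$ is the identity outside $B_1$. So the right-hand side equals $F(0,\psi_r)$ for every $t$. By Lemma~\ref{lem:parameter}, $t\mapsto\varphi_t\in\cX$ is $C^\infty$. In particular, so is
\[
t\mapsto\varphi_t(0)=\psi_r(t)=\psi(rt)/r .
\]
Hence $\psi(\cdot,0)$ is $C^\infty$ near $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Locally on $\mathbb S^{n-1}$ we can write $\nu=R_\nu e_n$, with an orthogonal matrix $R_\nu$ that depends smoothly on $\nu$. Then
\[
\int_{\mathbb S^{n-1}}K(\theta)|\theta\cdot\nu|^{2s}\,d\theta=\int_{\mathbb S^{n-1}}K(R_\nu\theta)|\theta_n|^{2s}\,d\theta ,
\]
so $A$ is smooth and positive. Apply Theorem~\ref{thm:general} with $f=0$ and $a(z,\nu)=A(\nu)$.
\end{proof}

\end{document}
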